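\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ferm}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}_q}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ja}{\mathbf{J}}

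\title{A Brauer--Siegel theorem for the Brauer group of Fermat surfaces,
with optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Let $\ferm_d$ be the Fermat surface of degree $d$ over a finite field $\F_q$ of
characteristic $p$. Griffon proved that
$\log(|\Br(\ferm_d)|\cdot\Reg(\ferm_d))\sim\log q^{p_g(\ferm_d)}$ as $d\to\infty$, with
relative error $(\log d)^{-1/4+o(1)}$. We show that the regulator is negligible, and that the
Brauer group alone satisfies
\[
\log|\Br(\ferm_d)|=\Big(1+O\big((\log d)^{-1/2}\big)\Big)\cdot\log q^{p_g(\ferm_d)}.
\]
This error term is optimal, and we determine the best asymptotic constant in it. We also prove
that $\log|\Br(\ferm_d)|\sim\log q^{p_g(\ferm_d)}$ uniformly in $p$, $q$ and $d$, as soon as
the order of $p$ modulo $d$ tends to infinity.

\section*{Introduction}
\setcounter{section}{1}

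For number fields of bounded degree, the Brauer--Siegel theorem gives the logarithmic size of
the product of the class number and the regulator. It does not say how this size is shared
between the two factors. We settle the corresponding question for Fermat surfaces over finite
fields.

Let $q=p^k$ with $p$ prime, and let $d\geq4$ be prime to $p$. Consider the surface
\[
\ferm_d:\qquad X_0^d+X_1^d+X_2^d+X_3^d=0
\]
over $\F_q$, whose geometric genus is $p_g=\binom{d-1}{3}$. Its Brauer group $\Br(\ferm_d)$ is
finite. Its regulator $\Reg(\ferm_d)$ is the absolute value of the discriminant of the
intersection form on the N\'eron--Severi group over $\F_q$. We measure these invariants, and the
$p$-primary part of the Brauer group, by the ratios
\[
\beta=\frac{\log|\Br(\ferm_d)|}{\log q^{p_g}},\qquad
\beta_p=\frac{\log|\Br(\ferm_d)[p^\infty]|}{\log q^{p_g}},\qquad
r=\frac{\log\Reg(\ferm_d)}{\log q^{p_g}},
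\]
and we put $\delta=\beta+r-1$. The known analogue of the Brauer--Siegel theorem is the following
\cite[Theorems 1.3 and 1.4]{Gri}.

\begin{theo}[Griffon]\label{theo.griffon}
For fixed $q$, one has $\beta+r\to1$ as $d\to\infty$. More precisely, for
$0<\varepsilon<1/4$ there are $c_1,c_2>0$ such that, for large $d$,
\[
-c_1\left(\frac{\log\log d}{\log d}\right)^{1/4-\varepsilon}\leq\delta\leq
c_2\,\frac{\log\log d}{\log d}.
\]
\end{theo}

The argument extends one used by Hindry and Pacheco \cite{HP} for a family of elliptic curves
over $\F_q(t)$. Ulmer \cite{Ulm19} later gave an algebraic approach to such limits, which covers
many families of Jacobians. These results concern the product of the two invariants. The
Tate--Shafarevich group has been estimated by itself in some Artin--Schreier families of
elliptic curves, notably when the rank is zero \cite{GdW,GU}. For $\ferm_d$, whose Picard number
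can be of order $d^3/\log d$, we know of no earlier asymptotic formula for either factor that
holds for all $d$.

\medskip
Our main result separates the two factors and gives the exact size of the largest error.

\begin{theo}\label{theo.main}
Fix $q$, and let $d\to\infty$ through the integers prime to $q$. Then
\[
\log|\Br(\ferm_d)|\sim\log|\Br(\ferm_d)[p^\infty]|\sim\frac{\log q}{6}\cdot d^3,
\qquad \log\Reg(\ferm_d)=o(d^3).
\]
More precisely, if $\Delta$ denotes any one of $1-\beta$, $1-\beta_p$ and $r$, then
\[
\liminf_{d\to\infty}\Delta\sqrt{\log d}=0,\qquad
\limsup_{d\to\infty}\Delta\sqrt{\log d}=\kappa_p:=
\sqrt{\frac{3\pi^3}{8}\cdot\frac{p+1}{p-1}\cdot\log p}.
\]
Along the sequence $d=q^\nu+1$, one has $\Delta\sqrt{\log d}\to\kappa_p$.
\end{theo}

Our second result allows the field, and even its characteristic, to vary.

\begin{theo}\label{theo.uniform}
There is an absolute effective constant $c$ with the following property. Let $q$ be any power of
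any prime $p$, let $d\geq4$ be prime to $p$, and let $n$ be the order of $p$ modulo $d$. Then
\[
|1-\beta|+|1-\beta_p|+r\leq c\,\frac{(\log 2n)^2}{\sqrt n},\qquad
-c\,\frac{\log 2n}{\sqrt n}\leq\delta\leq c\,\frac{\log 2n}{n}.
\]
\end{theo}

The exponent $1/2$ in the first inequality cannot be increased, and $\beta$ need not tend to $1$
if $d\to\infty$ with $n$ bounded (Remark \ref{rema.sharp}). For fixed $p$, one has
$n\geq\sqrt d$ for almost all $d$ prime to $p$ \cite{KP}. For these $d$, the errors are
$O(d^{-1/4}(\log d)^2)$. In fixed characteristic, no hypothesis is needed:

\begin{coro}\label{coro.fixedp}
Fix $p$. Then $\beta\to1$ and $r\to0$ along every sequence of pairs $(q,d)$ such that
$q^{p_g}\to\infty$.
\end{coro}

We also sharpen both inequalities of Theorem \ref{theo.griffon}.

\begin{theo}\label{theo.product}
For fixed $q$ and $d\to\infty$, one has
\[
-\frac{4\kappa_p/\pi^2+o(1)}{\sqrt{\log d}}\leq\delta\leq\big(3+o(1)\big)\frac{\log\log d}{\log d}.
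\]
The upper bound is attained along $d=q^\nu+1$.
\end{theo}

Unlike Theorem \ref{theo.main}, this lower bound for the product is not claimed to be optimal. We
do not know whether $|\delta|\ll\log\log d/\log d$ for all $d$. Theorem \ref{theo.uniform} shows
that this holds when $n\geq(\log d)^2$.

\medskip
Let us describe the proof. To each character occurring in the cohomology of $\ferm_d$ we attach a
walk on $\Z$, whose steps are the Hodge types met under repeated multiplication by $p$. As in
\cite{Shi,HP,Gri}, the drifts of these walks bound the denominator of the special value of the
zeta function. Their ranges determine the $p$-part of the regulator (Proposition \ref{prop.reg}).
That computation follows a crystalline method due to Shioda and Dummigan \cite{Dum}. It was
applied to supersingular Fermat surfaces by Ekedahl \cite{Eke}, and to the Legendre curve by Ulmer
\cite{Ulm14}, where such walks and their heights already appear. We carry it out for every $d$
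and over every $\F_q$. The Artin--Tate formula then bounds $|\Br(\ferm_d)[p^\infty]|$ from
below. Since $|\Br(\ferm_d)|\cdot\Reg(\ferm_d)$ is bounded from above, this controls the
regulator at all the other primes as well.

It remains to estimate the mean drift and the mean range (Section \ref{sec.walks}). A second
moment bound suffices for Theorem \ref{theo.uniform}. The constant $\kappa_p$ needs three more
ingredients. The first $\log d/\log p$ steps of a random one of these walks approximate a
Brownian path. A convexity inequality reduces longer walks to walks of that length. Finally, when
$n$ is small, almost all the characters that carry divisor classes come from supersingular Fermat
surfaces (Section \ref{sec.structure}). Sections \ref{sec.upper} and \ref{sec.lower} combine these
facts.

\paragraph{General notations}
We write $o_u(e)$ for the order of $u$ modulo $e$. Throughout, $q=p^k$ and $n=o_p(d)$, so that
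$n\geq\log d/\log p$. The symbol $\E$ denotes a mean value, and finite sets carry the uniform
measure. Implied constants are absolute, except in statements where $p$ or $q$ is fixed, in which
they may depend on it.

\section{Special values and regulators of Fermat surfaces}

\subsection{Characters and walks}

We follow the notation of \cite{Gri}. Let
\[
G_d=\{\ba\in(\Z/d\Z)^4: a_0+a_1+a_2+a_3=0\},\qquad
G_d^\circ=\{\ba\in G_d: a_i\neq0\text{ for all }i\}.
\]
The coordinates of a random element of $G_d$ are uniform and pairwise independent. For $e\mid d$,
multiplication by $d/e$ identifies $G_e$ with the $e$-torsion subgroup of $G_d$.

For $\ba\in G_d$, let $d_\ba$ be its order, let $n_\ba=o_p(d_\ba)$ be the length of its orbit
under $p$, and let $\bA$ be its orbit under $q$. Then
\begin{equation}\label{eq.lengths}
|\bA|\leq n_\ba\leq k|\bA|.
\end{equation}
We denote by $\Orb(\Lambda)$ the set of $q$-orbits in a $q$-stable set $\Lambda$. In a sum or
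product over orbits $\bA$, the letter $\ba$ stands for any element of $\bA$.

The kernel of $(\Z/d\Z)^\times\to(\Z/e\Z)^\times$ has at most $d/e$ elements. Hence
\begin{equation}\label{eq.orders}
o_u(e)\geq\frac ed\,o_u(d)\qquad(e\mid d,\ \gcd(u,d)=1),
\end{equation}
and therefore
\begin{equation}\label{eq.orbits}
|\Orb(G_d)|\leq\sum_{e\mid d}\frac{e^3}{o_q(e)}\ll\frac{d^3}{o_q(d)}\leq\frac{kd^3}{n}.
\end{equation}

Let $\psi(x)=\{x\}-\frac12$ for $x\notin\Z$, and $\psi(x)=0$ for $x\in\Z$. For $\ba\in G_d$, we
define the \emph{step}, the \emph{walk} and the \emph{drift} by
\[
\tau(\ba)=\sum_{i=0}^3\psi\Big(\frac{a_i}{d}\Big),\qquad
S_j(\ba)=\sum_{0\leq s<j}\tau(p^s\ba),\qquad
\mu(\ba)=\frac{S_n(\ba)}{n}.
\]
These are odd functions of $\ba$, compatible with the inclusions $G_e\subset G_d$, and
$|\tau|\leq1$. If $\mu(\ba)=0$, the sequence $S_j(\ba)$ is $n_\ba$-periodic, and we define its
\emph{range} by
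\[
R(\ba)=\max_jS_j(\ba)-\min_jS_j(\ba).
\]

\subsection{The special value}

Fix a prime $\mathfrak P$ of $\overline\Q$ above $p$, with $\ord_{\mathfrak P}p=1$, and let
$\mathbf t$ be the corresponding Teichm\"uller character. For $\ba\in G_d^\circ$, put
$Q=q^{|\bA|}$ and consider the Jacobi sum
\[
\Ja(\ba)=\frac1{Q-1}\sum_{\substack{x_0,\dots,x_3\in\F_Q^\times\\x_0+\dots+x_3=0}}\
\prod_{i=0}^3\mathbf t(x_i)^{(Q-1)a_i/d}.
\]
Let $\Lambda_0=\{\ba\in G_d^\circ:\Ja(\ba)=q^{|\bA|}\}$. This set is stable under
$(\Z/d\Z)^\times$, because the $\Ja(t\ba)$ are the Galois conjugates of $\Ja(\ba)$. We use the
following results of Weil \cite{Wei} and of Shioda and Katsura \cite{SK,Shi}; see also
\cite[\S2, Proposition 5.4, Lemma 6.5]{Gri}.

\begin{itemize}
\item[(F1)] The Tate conjecture and the Artin--Tate formula hold for $\ferm_d$. The special value
\[
P^*=\prod_{\bA\in\Orb(\Lambda_0)}|\bA|\cdot
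\prod_{\bA\in\Orb(G_d^\circ\smallsetminus\Lambda_0)}\Big(1-\frac{\Ja(\ba)}{q^{|\bA|}}\Big)
\]
equals $|\Br(\ferm_d)|\cdot\Reg(\ferm_d)\cdot q^{-p_g}$. Thus $\delta=\log P^*/\log q^{p_g}$.

\item[(F2)] One has $|\Ja(\ba)|=q^{|\bA|}$ and, by Stickelberger's theorem,
$\ord_{\mathfrak P}\big(\Ja(\ba)/q^{|\bA|}\big)=-k|\bA|\mu(\ba)$. In particular, $\mu$ vanishes
on $\Lambda_0$.

\item[(F3)] The geometric N\'eron--Severi group $N$ is torsion-free. The Frobenius $\varphi$ of
$\F_q$ and the group $\Gamma\simeq(\Z/d\Z)^3$ of diagonal automorphisms act on $N$ by isometries,
with $\varphi\gamma\varphi^{-1}=\gamma^q$ for $\gamma\in\Gamma$, and $\NS(\ferm_d)=N^\varphi$.
The characters $\chi_\ba$ of $\Gamma$ are indexed by $G_d$. Only those with
$\ba\in G_d^\circ\cup\{0\}$ can occur in $N\otimes\overline\Q$, and each occurs at most once. An
element $\ba\in G_d^\circ$ lies in $\Lambda_0$ if and only if $\chi_\ba$ occurs and
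$\varphi^{|\bA|}$ is trivial on its eigenline.

\item[(F4)] If $d=q^\nu+1$, then $\Lambda_0=G_d^\circ$.
\end{itemize}

\subsection{The $p$-part of the regulator}

Let $W=W(\overline\F_p)$ be the ring of Witt vectors, with Frobenius $\sigma$. Let $M$ be the
second crystalline cohomology group of $\ferm_d\otimes\overline\F_p$, with its $\sigma$-linear
Frobenius $F$. A smooth hypersurface has torsion-free crystalline cohomology, and its
Hodge--de Rham spectral sequence degenerates. We need three standard facts.

\begin{itemize}
\item[(C1)] One has $M=\bigoplus_{\ba\in G_d^\circ\cup\{0\}}M_\ba$, where the
$\chi_\ba$-eigenspace $M_\ba$ is free of rank one over $W$. The cup product pairs $M_\ba$
perfectly with $M_{-\ba}$ and trivially with the other summands. It satisfies
$\langle Fx,Fy\rangle=p^2\sigma\langle x,y\rangle$.

\item[(C2)] One has $F(M_\ba)=p^{1-\tau(\ba)}M_{p\ba}$. Indeed, $M_\ba/pM_\ba$ has Hodge type
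$(1-\tau(\ba),1+\tau(\ba))$, and Mazur's theorem \cite[Theorem 8.26]{BO} identifies the image of
$F^{-1}(p^iM)$ in $M/pM$ with the $i$-th step of the Hodge filtration. See also
\cite[Theorem 2.4]{Eke}.

\item[(C3)] The first Chern class embeds $N\otimes\Z_p$ in $\{x\in M:Fx=px\}$, compatibly with
$\Gamma$ and with the pairings, and $M/(N\otimes\Z_p)$ is torsion-free
\cite[II, (5.8.5) and Th\'eor\`eme 5.14]{Ill}.
\end{itemize}

The opposite convention for the characters would replace $\tau$ by $-\tau$ in (C2). This does
not change $R$.

\begin{prop}\label{prop.reg}
For all $q$ and $d$, one has
\[
\ord_p\Reg(\ferm_d)=\sum_{\bA\in\Orb(\Lambda_0)}\big(R(\ba)+\ord_p|\bA|\big).
\]
\end{prop}

\begin{proof}
Since $p\nmid|\Gamma|$, the module $N\otimes\Z_p$ is a direct sum of $\varphi$-stable submodules
$N_O\subset\bigoplus_{\bb\in O}M_\bb$, where $O$ runs over the $p$-orbits in
$G_d^\circ\cup\{0\}$. The summand $N_O$ is orthogonal to every summand other than $N_{-O}$. The
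summand $N_{\{0\}}$ is generated by the hyperplane class, whose square $d$ is a unit. By (F3),
any other $N_O^\varphi$ is nonzero exactly when $O\subset\Lambda_0$. So $\ord_p\Reg(\ferm_d)$ is
the sum, over $O\subset\Lambda_0$, of the valuations of the determinants of the pairings
$N_O^\varphi\times N_{-O}^\varphi\to\Z_p$.

Fix $\ba\in O\subset\Lambda_0$, and let $V=\Z_p[\chi_\ba(\Gamma)]=W(\F_{p^{n_\ba}})$. Through
$\chi_\ba$ and $\chi_{-\ba}$ respectively, $N_O$ and $N_{-O}$ are free $V$-modules of rank one.
An element $\lambda\in V$ multiplies the component in $M_{\pm p^j\ba}$ by $\sigma^j(\lambda)$. On
both modules, $\varphi$ is $\sigma^k$-linear and $\varphi^{|\bA|}=1$. The automorphism $\sigma^k$
of $V$ has order $|\bA|$; let $V'$ be its ring of invariants. By Hilbert's Theorem 90, and
because $V$ is unramified, we may choose $\varphi$-invariant generators $x$ of $N_O$ and $y$ of
$N_{-O}$. Then $N_O^\varphi=V'x$ and $N_{-O}^\varphi=V'y$.

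Write $x=\sum x_j$ and $y=\sum y_j$, where $j$ runs modulo $n_\ba$, $x_j\in M_{p^j\ba}$ and
$y_j\in M_{-p^j\ba}$. By (C3), we have $Fx_j=px_{j+1}$ and $Fy_j=py_{j+1}$. So (C2) gives
\[
\ord_p x_{j+1}=\ord_p x_j-\tau(p^j\ba),\qquad \ord_p y_{j+1}=\ord_p y_j+\tau(p^j\ba).
\]
By (C3) again, neither $x$ nor $y$ is divisible by $p$ in $M$. It follows that
\[
\ord_p x_j=\max_sS_s(\ba)-S_j(\ba),\qquad \ord_p y_j=S_j(\ba)-\min_sS_s(\ba).
\]
Thus $z=\langle x_0,y_0\rangle$ has valuation $R(\ba)$. By (C1), we have
$\langle x_j,y_j\rangle=\sigma^j(z)$. Hence $z\in V$, and
\[
\langle\lambda x,\lambda'y\rangle=\Tr_{V/\Z_p}(\lambda\lambda'z)\qquad(\lambda,\lambda'\in V).
\]
Since $\varphi$ is an isometry fixing $x$ and $y$, this formula forces $z\in V'$. For
$\lambda,\lambda'\in V'$, the pairing is therefore $|\bA|\cdot\Tr_{V'/\Z_p}(\lambda\lambda'z)$.
The trace form of $V'$ is perfect, so the determinant has valuation
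\[
\frac{n_\ba}{|\bA|}\big(R(\ba)+\ord_p|\bA|\big).
\]
Finally, $O$ is the union of $n_\ba/|\bA|$ orbits under $q$, and $R$ is constant on $O$.
\end{proof}

\subsection{Reduction to two averages}

We put
\[
w_0=\frac1{p_g}\sum_{\ba\in\Lambda_0}\frac{R(\ba)}{n_\ba},\qquad
w_1=\frac1{p_g}\sum_{\ba\in G_d^\circ\smallsetminus\Lambda_0}\frac{|\mu(\ba)|}{2}.
\]

\begin{prop}\label{prop.reduction}
One has $\delta\geq-w_1$, and
\begin{equation}\label{eq.chain}
r-\delta=1-\beta\leq1-\beta_p\leq w_0+w_1 .
\end{equation}
\end{prop}

\begin{proof}
By (F2), the factor $1-\Ja(\ba)/q^{|\bA|}$ has valuation at least $-k|\bA|\max\{\mu(\ba),0\}$.
Summing over the orbits and using that $\mu$ is odd, we get
\[
\ord_pP^*\geq\sum_{\bA\in\Orb(\Lambda_0)}\ord_p|\bA|-kp_gw_1 .
\]
As $P^*$ is a positive element of $\Z[1/p]$, this gives $\delta\geq-w_1$, which is the bound of
\cite[Theorem 6.3]{Gri}. Now subtract the formula of Proposition \ref{prop.reg}. The terms
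$\ord_p|\bA|$ cancel, so (F1) and \eqref{eq.lengths} yield
\[
\ord_p|\Br(\ferm_d)|\geq kp_g-kp_gw_1-\sum_{\ba\in\Lambda_0}\frac{R(\ba)}{|\bA|}
\geq kp_g(1-w_1-w_0).
\]
This is the last inequality in \eqref{eq.chain}. The rest follows from the definitions.
\end{proof}

\section{Distribution of the walks}\label{sec.walks}

\subsection{Fourier transform and second moments}

In this subsection, $d$ is any positive integer prime to $p$. For $h\in(\Z/d\Z)^\times$, consider
the normalized Dedekind sum
\[
C(h)=\E_{x\in\Z/d\Z}\ \psi(x/d)\,\psi(hx/d).
\]

\begin{lemm}\label{lemm.dedekind}
If $H\subset(\Z/d\Z)^\times$ has $L\geq1$ elements, then $\sum_{h\in H}|C(h)|\ll(\log2L)^2$.
\end{lemm}

\begin{proof}
The function $x\mapsto\psi(x/d)$ has mean zero. Its Fourier coefficient at $u$, for
$0<|u|\leq d/2$, has modulus $|\cot(\pi u/d)|/(2d)\leq1/|u|$. Hence
\[
|C(h)|\leq\sum_{hu\equiv v\bmod d}\frac1{|uv|},
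\]
where $u$ and $v$ run over the nonzero integers of $(-d/2,d/2]$. For each $h$, the map
$u\mapsto v$ is a bijection. By the Cauchy--Schwarz inequality, the terms with
$\max\{|u|,|v|\}>L^2$ therefore contribute $O(1/L)$.

Given $u$ and $v$, put $g=\gcd(u,d)$. The congruence $hu\equiv v$ has at most $g$ solutions $h$,
and has none unless $g\mid v$. The remaining terms, summed over $h$, thus contribute at most
\[
\sum_{0<|u|\leq L^2}\frac1{|u|}\sum_{\substack{0<|v|\leq L^2\\ g\mid v}}\frac g{|v|}
\ll(\log2L)^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop.moments}
One has
\[
\E_{\ba\in G_d}\,S_n(\ba)^2\ll n(\log2n)^2,\qquad
\E_{\ba\in G_d}\,\max_{j\leq n}S_j(\ba)^2\ll n(\log2n)^4 .
\]
\end{prop}

\begin{proof}
By pairwise independence of the coordinates, $\E\,\tau(p^s\ba)\tau(p^{s'}\ba)=4C(p^{|s-s'|})$.
For $L\leq n$, the residues $1,p,\dots,p^{L-1}$ are distinct, so Lemma \ref{lemm.dedekind} gives
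$\E\,S_L^2\ll L(\log2n)^2$. Since multiplication by $p$ permutes $G_d$, the same bound holds for
the sum of any $L$ consecutive steps.

For the maximum, we use the Rademacher--Menshov argument. Each $S_j$ with $j\leq n$ is a sum over
$O(\log2n)$ disjoint dyadic intervals contained in $[0,n)$. Hence $\max_jS_j^2$ is at most
$O(\log2n)$ times the sum of the squares of the sums over all such intervals. The lengths of
these intervals add up to $O(n\log2n)$, and the result follows.
\end{proof}

\subsection{A limit theorem}

For $j\geq1$, we put
\[
K_j(\ba)=\max_{0\leq s\leq j}|S_j(\ba)-2S_s(\ba)|,
\]
so that $|S_j|\leq K_j\leq j$. Whenever $p$ is fixed and $d$ is large, we let
\begin{equation}\label{eq.m}
m=\left\lfloor\frac{\log d-2\log\log d}{\log p}\right\rfloor.
\end{equation}

\begin{prop}\label{prop.clt}
For fixed $p$ and $d\to\infty$, one has
\[
\frac1{p_g}\sum_{\ba\in G_d}\frac{K_m(\ba)}{2m}\sim\frac{\kappa_p}{\sqrt{\log d}},\qquad
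\frac1{p_g}\sum_{\ba\in G_d}\frac{|S_m(\ba)|}{2m}\sim\frac{4\kappa_p/\pi^2}{\sqrt{\log d}}.
\]
\end{prop}

\begin{proof}
We first pass to the torus $T=\{\bx\in(\R/\Z)^4:\sum x_i=0\}$. On $T$, we put
$\tau(\bx)=\sum\psi(x_i)$ and define $S_j$ and $K_j$ as before. Choose independently $\ba$ uniform
in $G_d$ and $y_1,y_2,y_3$ uniform in $[0,1/d)$, and let $y_0=-y_1-y_2-y_3$. Then
$\bx=(a_i/d+y_i)_i$ is uniform in $T$. One has $\tau(p^s\bx)=\tau(p^s\ba)$ unless some $p^sx_i$
lies within $3p^s/d$ of an integer. The probability that this happens for some $s<m$ is at most
$24p^m/d\leq24/(\log d)^2$. So the means of $K_m$ and $|S_m|$ over $G_d$ differ by $o(1)$ from
their means over $T$.

Almost everywhere on $T$, we have
\[
\xi(\bx):=p\tau(\bx)-\tau(p\bx)=\sum_{i=0}^3\Big(\lfloor p\{x_i\}\rfloor-\frac{p-1}2\Big).
\]
The four digits $\lfloor p\{x_i\}\rfloor$ are pairwise independent, and each is uniform
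conditionally on $p\bx$. Thus $\E\,\xi^2=(p^2-1)/3$ and $\E(\xi\mid p\bx)=0$. Multiplication by
$p$ is ergodic on $T$. Read backwards, the $\xi(p^s\bx)$ therefore form a bounded, stationary and
ergodic sequence of martingale differences. Moreover,
\[
\sum_{s<j}\xi(p^s\bx)=(p-1)S_j(\bx)+O(1),
\]
and neither $K_m$ nor $|S_m|$ changes when the order of the $m$ steps is reversed.

By the invariance principle for such sequences \cite[Theorem 23.1]{Bil}, the rescaled partial sums
converge in law to a standard Brownian motion $(b_t)_{0\leq t\leq1}$. By Doob's inequality,
$K_m/\sqrt m$ is bounded in $L^2$, so the means converge as well. We obtain
\begin{equation}\label{eq.means}
\E\,|S_m|\sim\sqrt{\theta m}\cdot\sqrt{2/\pi},\qquad \E\,K_m\sim\sqrt{\theta m}\cdot\E\,Z,
\end{equation}
where $\theta=\frac{p+1}{3(p-1)}$ and $Z=\max_{t}|b_1-2b_t|$.

It remains to compute $\E\,Z$. The event $Z<z$ says that the path $b_t-b_1/2$, which goes from
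$x=-b_1/2$ to $-x$, stays in $I=(-z/2,z/2)$. Brownian motion killed outside $I$ has transition
density at time one
\[
P_z(x,y)=\sum_{l\geq1}\mathrm e^{-\pi^2l^2/(2z^2)}f_l(x)f_l(y),
\]
where the $f_l$ are orthonormal on $I$ and $f_l(-x)=(-1)^{l+1}f_l(x)$. Conditioning on $b_1$ gives
$\Pr(Z<z)=2\int_IP_z(x,-x)\,dx$. Hence, by Poisson summation,
\[
\Pr(Z\geq z)=\sum_{l\in\Z}(-1)^l\mathrm e^{-\pi^2l^2/(2z^2)}
=2z\sqrt{\frac2\pi}\sum_{l\geq1\text{ odd}}\mathrm e^{-l^2z^2/2}.
\]
Integrating over $z>0$, we find $\E\,Z=\frac{\pi^2}4\sqrt{2/\pi}=\sqrt{\pi^3/8}$. The proposition
now follows from \eqref{eq.means}, since $d^3/p_g\to6$, $m\sim\log d/\log p$ and
$\kappa_p=3\sqrt{\theta\log p}\cdot\sqrt{\pi^3/8}$.
\end{proof}

\subsection{A convexity inequality}

Proposition \ref{prop.clt} concerns only $m$ steps, whereas the period of a walk may be much
longer. The next lemma bridges this gap with no loss in the constant. For a function $f$ on
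$G_d$, let $\overline f(\ba)$ be the mean of $f$ over the $p$-orbit of $\ba$. Note that $f$ and
$\overline f$ have the same sum over $G_d$.

\begin{lemm}\label{lemm.convex}
Let $\ba\in G_d$ and $m\geq1$.
\begin{itemize}
\item[(i)] One has $|\mu(\ba)|\leq\overline{|S_m|}(\ba)/m\leq\overline{K_m}(\ba)/m$.
\item[(ii)] If $p^j\ba=-\ba$ with $j\geq m$, then
$R(\ba)=K_j(\ba)\leq\frac jm\,\overline{K_m}(\ba)$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (i) follows from $\overline{S_m}=m\mu$. In (ii), we have $S_{s+j}(\ba)=S_j(\ba)-S_s(\ba)$.
The set of values of the walk is thus symmetric about $S_j(\ba)/2$, whence $R(\ba)=K_j(\ba)$.

On the space of real sequences $(u_i)_{i\in\Z}$ such that $u_{i+j}=-u_i$, consider the
shift-invariant seminorm
\[
\|u\|=\max_{s\in\Z}|u_s+\dots+u_{s+j-1}|
=\max_{0\leq s\leq j}\Big|\sum_{0\leq i<j}u_i-2\sum_{0\leq i<s}u_i\Big|.
\]
Take $u_i=\tau(p^i\ba)$, so that $\|u\|=K_j(\ba)$. For $0\leq s<j$, let $u^{(s)}$ agree with $u$
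at the indices congruent to one of $s,\dots,s+m-1$ modulo $j$, and vanish elsewhere. Then
$\sum_su^{(s)}=mu$ and $\|u^{(s)}\|=K_m(p^s\ba)$. Since $K_m$ is even, the triangle inequality
gives
\[
mK_j(\ba)\leq\sum_{0\leq s<j}K_m(p^s\ba)=j\,\overline{K_m}(\ba).\qedhere
\]
\end{proof}

\section{Characters carrying divisor classes}\label{sec.structure}

An element $\ba\in\Lambda_0$ need not satisfy $p^j\ba=-\ba$ for any $j$. We show that the
exceptions are rare when $n$ is small.

\begin{prop}\label{prop.structure}
Fix $p$, and suppose that $n\leq(\log d)^{3/2}$. Then $-1$ is a power of $p$ modulo $d_\ba$ for
all but $O(d^{14/5})$ elements $\ba\in\Lambda_0$.
\end{prop}

For $x\in\Z/d\Z$, define a function $v_x$ on $(\Z/d\Z)^\times$ by
\[
v_x(t)=\frac1n\sum_{0\leq s<n}\psi\Big(\frac{p^stx}{d}\Big).
\]
We use the inner product $\langle f,g\rangle=\E_t\,f(t)g(t)$. By (F2) and the stability of
$\Lambda_0$ under $(\Z/d\Z)^\times$,
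\begin{equation}\label{eq.relation}
v_{a_0}+v_{a_1}+v_{a_2}+v_{a_3}=0\qquad(\ba\in\Lambda_0).
\end{equation}

We first bound $v_x$ from below by expanding it in Dirichlet characters. This expansion underlies
Aoki's criterion for the purity of Gauss sums \cite{Aok}. For related mean squares of $L(1,\chi)$
over subgroups, see \cite{LM}.

\begin{lemm}\label{lemm.norm}
Under the hypotheses of Proposition \ref{prop.structure}, let $x\in\Z/d\Z$ have order
$e\geq d^{3/4}$. Suppose that $-1$ is not a power of $p$ modulo $e$. If $d$ is large enough, then
$\langle v_x,v_x\rangle\geq d^{-1/8}$.
\end{lemm}

\begin{proof}
The function $v_x$ factors through $U=(\Z/e\Z)^\times$. Let $H\subset U$ be generated by $p$ and
$-1$, so that $|H|\leq2n$. Let $Y$ be the set of odd characters $\chi$ of $U$ with $\chi(p)=1$. By
hypothesis, $Y$ is nonempty. It is therefore a coset of the annihilator of $H$, and
$|Y|\geq\phi(e)/(2n)$.

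For $\chi\in Y$, let $\chi^*$ be the associated primitive character and $f_\chi$ its conductor. We
have the classical formulas
\[
\sum_{t\in U}\chi(t)\psi(t/e)=B_{1,\chi^*}\prod_{\ell\mid e}\big(1-\chi^*(\ell)\big),\qquad
|B_{1,\chi^*}|=\frac{\sqrt{f_\chi}}{\pi}\,|L(1,\chi^*)|,
\]
where $\ell$ runs over primes and $B_{1,\chi^*}$ is the generalized Bernoulli number. Parseval's
identity then gives
\begin{equation}\label{eq.parseval}
\langle v_x,v_x\rangle=\frac1{\pi^2\phi(e)^2}\sum_{\chi\in Y}f_\chi\,|L(1,\chi^*)|^2
\prod_{\ell\mid e}|1-\chi^*(\ell)|^2 .
\end{equation}

We claim that the product is nonzero for almost all $\chi\in Y$. For $\ell\mid e$, write
$e=\ell^ue'$ with $\ell\nmid e'$. Let $D_\ell\subset U$ be the inverse image of the subgroup of
$(\Z/e'\Z)^\times$ generated by $\ell$. Then $\chi^*(\ell)=1$ if and only if $\chi$ is trivial on
$D_\ell$. This happens for a proportion at most $|H|/|D_\ell H|$ of $Y$.

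If $\ell^u\geq\sqrt e$, which holds for at most two primes $\ell$, then
$|D_\ell H|\geq\phi(\ell^u)\geq\sqrt e/2$. Otherwise $e'>\sqrt e$. The integers
$\ell^ip^j\leq e'$ with $i,j\geq0$ are distinct modulo $e'$, and there are at least
$(\log e')^2/(2\log\ell\log p)$ of them. In this case, therefore,
\[
|D_\ell H|\geq\frac\ell2\cdot\frac{(\log e)^2}{8\log\ell\log p}.
\]
Since $\sum_{\ell\mid e}(\log\ell)/\ell\ll\log\log e$, the proportion of $\chi\in Y$ for which the
product vanishes is
\[
\ll\frac n{\sqrt e}+\frac{n\log\log e}{(\log e)^2}=o(1).
\]
This proves the claim.

By the divisor bound, at most $e^{9/10+o(1)}$ characters of $U$ are real or have conductor less
than $e^{9/10}$. Let $Y'$ be the set of non-real $\chi\in Y$ such that $f_\chi\geq e^{9/10}$ and
$\chi^*(\ell)\neq1$ for all $\ell\mid e$. For large $d$, we then have $|Y'|\geq|Y|/2$.

The set $Y'$ is stable under Galois conjugation, so
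$\prod_{\chi\in Y'}\prod_{\ell\mid e}(1-\chi^*(\ell))$ is a nonzero rational integer. By the
inequality of arithmetic and geometric means, the mean of $\prod_\ell|1-\chi^*(\ell)|^2$ over $Y'$
is at least $1$. For non-real characters, one also has $|L(1,\chi^*)|\gg1/\log f_\chi$
\cite[Theorem 11.4]{MV}. Keeping only $Y'$ in \eqref{eq.parseval}, we conclude that
\[
\langle v_x,v_x\rangle\gg\frac{e^{9/10}}{n\,\phi(e)(\log e)^2}\gg\frac{d^{-1/10}}{(\log d)^{7/2}}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.structure}]
We may assume that $d$ is large. Exchanging the order of the means, and then using convexity and
Lemma \ref{lemm.dedekind}, we get
\begin{align*}
\E_{x,y}\langle v_x,v_y\rangle^2&=\E_{t,t'}\big(\E_x\,v_x(t)v_x(t')\big)^2
=\E_h\Big(\frac1n\sum_{0\leq s<n}C(p^sh)\Big)^2\\
&\leq\E_h\,C(h)^2\ll\frac{(\log d)^2}{\phi(d)}.
\end{align*}
By Chebyshev's inequality, only $O(d^{5/2})$ elements $\ba\in G_d$ satisfy
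$|\langle v_{a_i},v_{a_{i'}}\rangle|\geq d^{-1/8}/3$ for some $i\neq i'$. By the divisor bound,
only $O(d^{14/5})$ have a coordinate of order less than $d^{3/4}$.

Let $\ba\in\Lambda_0$ lie in neither of these sets, and let $e_i$ be the order of $a_i$. By
\eqref{eq.relation}, we have $\langle v_{a_i},v_{a_i}\rangle<d^{-1/8}$ for each $i$. Lemma
\ref{lemm.norm} then provides integers $j_i\geq1$ with $e_i\mid p^{j_i}+1$. Let $j$ be their least
common multiple. Then $p^j\equiv\pm1\bmod e_i$ for every $i$, and the sign is $-$ for at least one
$i$. Since $\gcd(e_i,e_{i'})\geq e_ie_{i'}/d\geq\sqrt d>2$, all the signs agree. Hence
$p^j\equiv-1$ modulo $d_\ba=\operatorname{lcm}(e_0,\dots,e_3)$.
\end{proof}

\section{Upper bounds}\label{sec.upper}

By (F1) and (F2), we have
\begin{equation}\label{eq.upperP}
\log P^*\leq\sum_{\bA\in\Orb(\Lambda_0)}\log|\bA|+|\Orb(G_d)|\cdot\log2 .
\end{equation}

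\subsection{Uniform bounds}

\begin{prop}\label{prop.uniform}
For an absolute effective constant $c'$, and for all $q$ and $d$, one has
\[
w_0\leq c'\,\frac{(\log2n)^2}{\sqrt n},\qquad w_1\leq c'\,\frac{\log2n}{\sqrt n},\qquad
\delta\leq c'\,\frac{\log2n}{n}.
\]
\end{prop}

\begin{proof}
Note that $p_g\gg d^3$ for $d\geq4$. The bound on $w_1$ follows from the first estimate of
Proposition \ref{prop.moments}. The bound on $\delta$ follows from \eqref{eq.upperP},
\eqref{eq.orbits} and $|\bA|\leq n$. For $w_0$, we group the elements of $\Lambda_0$ according to
their order $e$, and apply Proposition \ref{prop.moments} to $G_e$. With \eqref{eq.orders}, this
gives
\begin{align*}
p_gw_0&\leq\sum_{e\mid d}\frac2{o_p(e)}\sum_{\ba\in G_e}\max_{j\leq o_p(e)}|S_j(\ba)|
\ll\sum_{e\mid d}\frac{e^3(\log2n)^2}{\sqrt{o_p(e)}}\\
&\leq\frac{d^3(\log2n)^2}{\sqrt n}\sum_{e\mid d}\Big(\frac ed\Big)^{5/2},
\end{align*}
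and the last sum is less than $\zeta(5/2)$.
\end{proof}

\subsection{Sharp bounds over a fixed field}

\begin{prop}\label{prop.sharp}
For fixed $q$ and $d\to\infty$, one has
\[
w_1\leq\frac{4\kappa_p/\pi^2+o(1)}{\sqrt{\log d}},\qquad
w_0+w_1\leq\frac{\kappa_p+o(1)}{\sqrt{\log d}},\qquad
\delta\leq\big(3+o(1)\big)\frac{\log\log d}{\log d}.
\]
\end{prop}

\begin{proof}
Let $m$ be as in \eqref{eq.m}. The first bound follows from Lemma \ref{lemm.convex}(i) and
Proposition \ref{prop.clt}. If $n>(\log d)^{3/2}$, the other two follow from Proposition
\ref{prop.uniform}. So we assume that $n\leq(\log d)^{3/2}$.

Since $p^m\leq d/(\log d)^2$, we have
\begin{equation}\label{eq.smallorder}
|\{\ba\in G_d:d_\ba\leq2p^m\}|\leq\sum_{g\geq(\log d)^2/2}\Big(\frac dg\Big)^3
\ll\frac{d^3}{(\log d)^4}.
\end{equation}
Let $\mathcal E$ consist of the $\ba\in\Lambda_0$ that either are counted in
\eqref{eq.smallorder} or are exceptions in Proposition \ref{prop.structure}. Then
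$|\mathcal E|\ll d^3/(\log d)^4$.

Let $\ba\in\Lambda_0\smallsetminus\mathcal E$. As $d_\ba>2$ and $-1$ is a power of $p$ modulo
$d_\ba$, we have $n_\ba=2j$ with $p^j\ba=-\ba$. From $p^j+1\geq d_\ba>2p^m$ we get $j>m$. Lemma
\ref{lemm.convex}(ii) therefore gives
\[
\frac{R(\ba)}{n_\ba}\leq\frac{\overline{K_m}(\ba)}{2m}.
\]
For $\ba\notin\Lambda_0$, the same quantity bounds $|\mu(\ba)|/2$, by Lemma \ref{lemm.convex}(i).
For $\ba\in\mathcal E$, we use $R(\ba)\leq n_\ba$. Altogether,
\[
w_0+w_1\leq\frac{|\mathcal E|}{p_g}+\frac1{p_g}\sum_{\ba\in G_d}\frac{K_m(\ba)}{2m},
\]
and Proposition \ref{prop.clt} yields the second bound.

For $\ba\in\Lambda_0\smallsetminus\mathcal E$, the inequalities \eqref{eq.lengths} and $n_\ba>2m$
also give
\[
\frac{\log|\bA|}{|\bA|}\leq k\,\frac{\log n_\ba}{n_\ba}\leq k\,\frac{\log2m}{2m}.
\]
By \eqref{eq.upperP} and \eqref{eq.orbits}, it follows that
\[
\log P^*\leq kd^3\,\frac{\log2m}{2m}+O\Big(\frac{d^3}{\log d}\Big).
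\]
Dividing by $\log q^{p_g}\sim kd^3(\log p)/6$ gives the third bound.
\end{proof}

\section{Lower bounds}\label{sec.lower}

\subsection{The degrees $q^\nu+1$}

\begin{prop}\label{prop.lower}
Fix $q$, and let $d=q^\nu+1$ with $\nu\to\infty$. Then
\[
r\geq\frac{\kappa_p+o(1)}{\sqrt{\log d}},\qquad
\delta\geq\big(3+o(1)\big)\frac{\log\log d}{\log d}.
\]
\end{prop}

\begin{proof}
Put $j=k\nu$. Then $p^j\equiv-1\bmod d$ and $0\leq j-m\ll\log\log d$. By (F4), we have
$\Lambda_0=G_d^\circ$, and every $q$-orbit has length at most $2\nu$. Lemma
\ref{lemm.convex}(ii) gives $R(\ba)=K_j(\ba)\geq K_m(\ba)-(j-m)$. By Proposition \ref{prop.reg},
\[
r\geq\frac{\ord_p\Reg(\ferm_d)}{kp_g}\geq\frac1{p_g}\sum_{\ba\in G_d^\circ}\frac{R(\ba)}{2j}
\geq\frac mj\cdot\frac1{p_g}\sum_{\ba\in G_d^\circ}\frac{K_m(\ba)}{2m}
-O\Big(\frac{\log\log d}{\log d}\Big).
\]
Since $|G_d\smallsetminus G_d^\circ|\leq4d^2$, the first assertion follows from Proposition
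\ref{prop.clt}.

If $d_\ba>2p^m$ and $\nu$ is large, then $n_\ba>2m>j$, as in the proof of Proposition
\ref{prop.sharp}. As $n_\ba$ divides $2j$, we get $n_\ba=2j$ and $|\bA|=2\nu$. By (F1) and
\eqref{eq.smallorder},
\[
\log P^*=\sum_{\bA\in\Orb(G_d^\circ)}\log|\bA|\geq\big(1+o(1)\big)\,d^3\,\frac{\log2\nu}{2\nu}.
\]
Since $\nu\log q\sim\log d$, this is the second assertion.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theo.uniform}]
Since $r\geq0$, Proposition \ref{prop.reduction} gives
\begin{equation}\label{eq.final}
-\delta\leq1-\beta\leq1-\beta_p\leq w_0+w_1,\qquad 0\leq r\leq w_0+w_1+\delta,\qquad
\delta\geq-w_1 .
\end{equation}
It remains to insert the bounds of Proposition \ref{prop.uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.product}]
Combine $\delta\geq-w_1$ with Propositions \ref{prop.sharp} and \ref{prop.lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.main}]
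By \eqref{eq.final} and Proposition \ref{prop.sharp}, each of the three quantities $\Delta$
satisfies
\[
-o(1)\leq\Delta\sqrt{\log d}\leq\kappa_p+o(1).
\]
In particular, $\beta\to1$, $\beta_p\to1$ and $r\to0$. Along $d=q^\nu+1$, Proposition
\ref{prop.lower}, the upper bound on $\delta$ and \eqref{eq.chain} show that
$\Delta\sqrt{\log d}\geq\kappa_p+o(1)$. Along the powers $d$ of a fixed odd prime $\ell\neq p$,
the ratio $n/d$ is bounded below, so $\Delta\sqrt{\log d}\to0$ by Theorem \ref{theo.uniform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro.fixedp}]
Passing to subsequences, we may assume that $d\to\infty$ or that $d$ is constant. In the first
case, $n\geq\log d/\log p$ tends to infinity and Theorem \ref{theo.uniform} applies.

In the second case, $k\to\infty$. The Galois group of $\F_p$ acts on $N$ through a finite
quotient, so $\Reg(\ferm_d)$ takes finitely many values and $r\to0$. Let $p\alpha_i$ be the
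eigenvalues of Frobenius on the second cohomology of the surface over $\F_p$. Then
$P^*=\prod(1-\alpha_i^k)$, the product being over the $i$ with $\alpha_i^k\neq1$. The $\alpha_i$
are fixed algebraic numbers of modulus one. By Baker's theorem \cite[Theorem 3.1]{Bak}, each
factor has modulus at least $(2k)^{-c''}$, with $c''$ independent of $k$. Thus $\log P^*=o(k)$,
that is, $\delta\to0$.
\end{proof}

\begin{rema}\label{rema.sharp}
For $d=q^\nu+1$ one has $n=2k\nu$. By Theorem \ref{theo.main}, $1-\beta$ and $r$ then have exact
order $n^{-1/2}$. So the first bound of Theorem \ref{theo.uniform} is optimal up to its
logarithmic factor.

When $p$ varies, the condition $n\to\infty$ cannot be replaced by $d\to\infty$. Take $d=p^j+1$ and
$q=p^{2j}$, with $j$ fixed and $p\to\infty$. All $q$-orbits have length one. By (F4) over
$\F_{p^j}$ and the Davenport--Hasse relation, $\Lambda_0=G_d^\circ$. Hence $P^*=1$. Moreover,
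$R(\ba)\geq|\tau(\ba)|$, and $|\tau(\ba)|=1$ for exactly $2p_g$ elements of $G_d^\circ$.
Proposition \ref{prop.reg} now gives $1-\beta=r\geq1/j$.
\end{rema}

\end{document}
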